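\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\bH}{\mathbb H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{Pure point spherical diffraction beyond model sets}
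\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct aperiodic Delone sets in the hyperbolic plane whose auto-correlation and spherical diffraction are both pure point, but which are unrelated to every cut-and-project scheme. Their hulls are minimal and uniquely ergodic, have completely reducible Koopman representation, and are disjoint from all cut-and-project systems. Thus the Halmos--von Neumann description of pure point spectrum has no counterpart for $\mathrm{PSL}_2(\R)$. We also show that even a subset of a periodic set with pure point spectrum need not be a model set, whatever window is allowed. The main analytic ingredient is that the Laplacian on the maximal abelian cover of a closed surface has no flat bands.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the converse of the pure point theorem of spherical diffraction theory. In \cite{BHP1,BHP2,BHP3}, Bj\"orklund, Hartnick and Pogorzelski attached to a point set in a commutative space, together with an invariant measure on its hull, an auto-correlation measure $\eta$ and a spherical diffraction measure $\widehat\eta$. They proved that $\widehat\eta$ is pure point for uniform regular model sets, by showing that the $L^2$-space of the hull is completely reducible. Every such set thus yields a summation formula of Poisson type. We ask whether pure point diffraction has any other source.

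In the classical case of $\R^d$ it has none. Pure point diffraction is equivalent to pure point dynamical spectrum \cite{LMS,BL}, and by the theorem of Halmos and von Neumann \cite{HvN} an ergodic system with pure point spectrum is a rotation of a compact abelian group. If this rotation is given by a homomorphism $\iota$ and $H$ is the closure of $\iota(\Z^d)$, then it is a factor of $(\R^d\times H)/\{(n,\iota(n))\mid n\in\Z^d\}$. So every ergodic Delone process with pure point diffraction is a measurable function of cut-and-project data. This includes sets which fail the Meyer property, such as those in \cite{KS}.

We are going to show that the hyperbolic plane behaves in the opposite way. From now on let $G=\mathrm{PSL}_2(\R)$. By a \emph{cut-and-project system} we mean a $G$-space
\[
Y=(G\times H)/\Gamma,
\]
with its Haar probability measure, where $H$ is any locally compact second countable group and $\Gamma$ is a lattice with dense projection to $H$. We allow $H$ to be trivial and $\Gamma$ to be non-uniform. Given a point $x\in\bH^2$ and a window $W\subset H$, each $y\in Y$ defines the model set $\{gx\mid (g,h)\in y,\ h\in W\}$. Hence the random model set is a factor of $Y$, for every Borel window. Two probability preserving $G$-spaces are \emph{disjoint} if the product measure is their only joining, i.e.\ their only invariant coupling.

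\begin{theorem}[Pure point diffraction without a cut-and-project scheme]\label{Main}
There is a Delone set in $\bH^2$ whose hull $\Omega$ has the following properties.
\begin{enumerate}[(i)]
\item The action of $G$ on $\Omega$ is free and minimal, and it has a unique invariant probability measure $\nu$.
\item $L^2(\Omega,\nu)$ is a direct sum of irreducible representations of $G$.
\item The auto-correlation measure and the spherical diffraction measure of $\nu$ are both pure point.
\item $(\Omega,\nu)$ is disjoint from every cut-and-project system.
\end{enumerate}
Moreover, $\Omega$ can be found arbitrarily close to the hull of any given periodic Delone set.
\end{theorem}

By (iii) there is a summation formula
\[
\sum_{s\ge0}\eta(\{s\})\,f(s)=\sum_{\lambda\geq0}\widehat\eta(\{\lambda\})\,\widehat f(\lambda),
\]
valid for all convolutions $f$ of two radial functions in $C_c(\bH^2)$, in which $s$ runs over distances and $\lambda$ over Laplace eigenvalues. By (iv) it comes from a point set which has no non-trivial factor in common with any model set. In every invariant coupling with a model set the two sets are independent, so almost surely they do not share a single point. Finite local complexity does not change this.

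\begin{corollary}[Finite local complexity]\label{FLC}
For every $\eps>0$ one can delete from the random Delone set of Theorem \ref{Main}, in an equivariant way, a subset of intensity less than $\eps$ so that the remaining set has finite local complexity. It has pure point spherical diffraction and is disjoint from every cut-and-project system.
\end{corollary}

The sets in the corollary may have large holes. The converse of the pure point theorem also fails for Delone sets of finite local complexity, and even for Meyer sets.

\begin{theorem}[Subsets of periodic sets]\label{Meyer}
Let $\Gamma_0<G$ be a torsion-free uniform lattice. There is an ergodic $G$-invariant random Delone set, almost surely contained in a translate of a union of four $\Gamma_0$-orbits, whose $L^2$-space is completely reducible, but which is not a factor of any cut-and-project system.
\end{theorem}

Both theorems are proved by periodic approximation. We pass alternately from a closed hyperbolic surface to a finite cover and from the cover to a slight deformation of it. In the proof of Theorem \ref{Main} the deformation is a twist along a single geodesic. In the limit these twists destroy all homogeneous structure. To retain pure point spectrum we must keep the number of eigenfunctions needed to approximate a given test function bounded. This works provided that none of the relevant eigenvalues reappears in the new part of the spectrum of the cover. Such covers come from the following result, in which $\Delta_a=(d+ia)^*(d+ia)$ denotes the Laplacian twisted by a closed real $1$-form $a$. Its spectrum depends only on the cohomology class of $a$.

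\begin{theorem}[Absence of flat bands]\label{Flat}
Let $M$ be a closed oriented Riemannian surface of genus at least $2$ and let $\lambda\in\R$. Then $\{a\in H^1(M,\R)\mid\lambda\in\spec\Delta_a\}$ is a proper real analytic subset of $H^1(M,\R)$.
\end{theorem}

By Floquet theory it follows that the Laplacian on the maximal abelian cover of $M$ has no $L^2$-eigenfunctions. This is false for general closed manifolds \cite{KOS}; see \cite{Kuchment} for a survey.

The positive results closest to our question all have stronger hypotheses. Hrushovski \cite{Hrushovski} and Machado \cite{Machado} proved versions of Meyer's theorem for approximate lattices in semisimple groups, where an approximate group structure is given. Adve \cite{Adve} characterized the spaces $L^2(G/\Gamma)$ of uniform lattices by their multiplicative structure, assuming that the spectrum is discrete. Theorem \ref{Main} shows that no similar classification by homogeneous models survives if the spectrum is only assumed to be pure point.

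Several of our methods are borrowed. The approximation scheme is in the spirit of Anosov and Katok \cite{AK}, and the persistence of eigenfunctions is modelled on limit periodic Schr\"odinger operators \cite{AS}. The limit objects are of the same kind as Sullivan's hyperbolic solenoids \cite{Sullivan}. The proof of Theorem \ref{Flat} combines Thomas' complexification of the quasi-momentum \cite{Thomas} with the oscillatory method which Bukhgeim \cite{Bukhgeim} introduced for inverse problems, and which was carried over to surfaces in \cite{GT}. We leave open whether Theorem \ref{Main} holds in other irreducible symmetric spaces of non-compact type, and whether its Delone set can itself be chosen of finite local complexity.

This article is organized as follows. Section \ref{SecPrelim} fixes notation and gives a criterion for pure point spectrum. In Section \ref{SecFlat} we prove Theorem \ref{Flat} and construct the required covers. Section \ref{SecJoin} reduces disjointness from all cut-and-project systems to countably many open conditions. Theorem \ref{Main} and Corollary \ref{FLC} are established in Section \ref{SecMain}, and Theorem \ref{Meyer} in Section \ref{SecMeyer}. An estimate for oscillatory integrals is deferred to Appendix \ref{App}.

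\section{Preliminaries on hulls and spectral measures}\label{SecPrelim}

\subsection{Notational conventions}
We let $G$ act on $\bH^2$ from the left and denote by $K$ the stabilizer of a base point $o$. Laplacians are non-negative.

\begin{remark}[Notations concerning hulls]
Fix $0<r<R$. We denote by $\cD$ the set of all $\Lambda\subset\bH^2$ whose points have mutual distances at least $r$ and which meet every closed ball of radius $R$. With the Chabauty--Fell topology this is a compact metrizable $G$-space, and the \emph{hull} of $\Lambda$ is its orbit closure. We denote by $\mathfrak X$ the compact space of non-empty closed invariant subsets of $\cD$, with the Hausdorff metric. On each space of probability measures that occurs we fix a metric for the weak topology.
\end{remark}

\begin{remark}[Notations concerning spectral measures]\label{Spectral}
If $v$ is a $K$-fixed vector in a unitary representation $\pi$ of $G$, then there is a unique finite measure $\sigma_v$ on $[0,\infty)$ such that
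\[
\langle\pi(g)v,v\rangle=\int\omega_\lambda(g)\,d\sigma_v(\lambda),
\]
where $\omega_\lambda$ is the spherical function with Laplace eigenvalue $\lambda$. It is the spectral measure of $v$ for the Casimir operator.

If $\sigma_v$ is pure point for all $K$-fixed vectors $v$, then $\pi$ is completely reducible. Indeed, each $K$-fixed eigenvector generates an irreducible subrepresentation. The complement of all these has no $K$-fixed vectors, hence is a direct sum of discrete series representations.

For a $K$-invariant function $F\in C(\cD)$ and an invariant probability measure $\nu$ on $\cD$, we write $\sigma_{F,\nu}$ for the spectral measure of $F\in L^2(\nu)$. It depends vaguely continuously on $\nu$. This is because $\sigma_{F,\nu}(|\widehat f|^2)=\|\pi(f)F\|^2_{L^2(\nu)}$ for bi-$K$-invariant $f\in C_c(G)$, and the functions $|\widehat f|^2$ span a dense subspace of $C_0([0,\infty))$.
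\end{remark}

\begin{remark}[Auto-correlation and diffraction]\label{Diffraction}
Let $\phi\in C_c(\bH^2)$ have integral $1$. The auto-correlation measure of $\nu$ is the measure on $K\backslash G/K=[0,\infty)$ given by
\[
\eta(u)=\int\sum_{x,y\in\Lambda}\phi(x)\,u(\dist(x,y))\,d\nu(\Lambda).
\]
It also depends vaguely continuously on $\nu$. For radial $f\in C_c(\bH^2)$, the measure $|\widehat f|^2\widehat\eta$ is the spectral measure of the periodization $\Lambda\mapsto\sum_{x\in\Lambda}f(x)$. Thus $\widehat\eta$ is pure point whenever $L^2(\nu)$ is completely reducible \cite[Sec.~3]{BHP3}.
\end{remark}

\subsection{Resolved vectors}
Consider a non-negative self-adjoint operator with compact resolvent. A \emph{block} is the sum of the \emph{full} eigenspaces of finitely many of its eigenvalues.

\begin{definition}
A vector is \emph{$(N,T,\eps)$-resolved} if it lies at distance less than $\eps$ from a block of dimension at most $N$ whose eigenvalues are less than $T$.
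\end{definition}

Given $\eps>0$, every vector is $(N,T,\eps)$-resolved for some $N$ and $T$. We will keep these parameters fixed along a sequence of operators and then apply the following observation.

\begin{lemma}[Limits of resolved vectors]\label{Limit}
Let $\sigma_n$ be the spectral measures of $(N,T,\eps)$-resolved vectors, and suppose that $\sigma_n\to\sigma$ vaguely. Then the continuous part of $\sigma$ has mass at most $\eps^2$.
\end{lemma}

\begin{proof}
There are sets $S_n\subset[0,T]$ with at most $N$ elements whose complements have $\sigma_n$-measure at most $\eps^2$. Along a subsequence they converge to a finite set $S$. If $U$ is the complement of a closed neighbourhood of $S$, then $\sigma(U)\leq\liminf\sigma_n(U)\leq\eps^2$. Now shrink the neighbourhood.
\end{proof}

\subsection{Crystals}
\begin{definition}
A \emph{crystal} is a closed oriented hyperbolic surface $M=\Gamma_M\backslash\bH^2$ together with a finite subset whose preimage $\Lambda_M\subset\bH^2$ has minimal distance greater than $r$ and covering radius less than $R$.
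\end{definition}

The hull $\Omega_M=G\Lambda_M$ has a unique invariant probability measure $\nu_M$, the image of the Haar measure of $G/\Gamma_M$. Its auto-correlation is
\begin{equation}\label{EtaM}
\eta_M=\frac1{\area(M)}\sum_{x\in\Gamma_M\backslash\Lambda_M}\ \sum_{y\in\Lambda_M}\delta_{\dist(x,y)}.
\end{equation}
A $K$-invariant $F\in C(\cD)$ defines a function $F_M(\Gamma_Mgo):=F(g^{-1}\Lambda_M)$ on $M$. If area is normalized to $1$, then $\sigma_{F,\nu_M}$ is the spectral measure of $F_M$ for the Laplacian of $M$.

We modify crystals in two ways. The first is to pass to a finite cover $M'$ with the same set $\Lambda_M$, which changes neither $\Omega_M$ nor $\eta_M$. The eigenvalues of $M'$ on the orthogonal complement of $L^2(M)$ are called \emph{new}. The second is a \emph{deformation}, by which we mean a $C^\infty$-continuous change of the hyperbolic metric and of the finite subset on a fixed smooth surface. Under a deformation, $\Omega_M\in\mathfrak X$ and $F_M\in C(M)$ vary continuously, since the exponential map does.

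\begin{lemma}[Persistence]\label{Persist}
Let $F_M$ be $(N,T,\eps)$-resolved by a block $E$. Then it remains $(N,T,\eps)$-resolved
\begin{enumerate}[(i)]
\item on every finite cover for which no eigenvalue of $E$ is a new eigenvalue;
\item under all sufficiently small deformations.
\end{enumerate}
The same holds for a function in $L^2(M)$ and a twisted Laplacian $\Delta_a$, with small changes of the form $a$ in place of deformations.
\end{lemma}

\begin{proof}
In (i) the pullback of $E$ is again a block. In (ii) the eigenvalues of $E$ are isolated from the rest of the spectrum. The associated Riesz projection thus varies continuously in norm, and its range is a block of constant dimension.
\end{proof}

\section{Flat bands and cyclic covers}\label{SecFlat}

\subsection{Proof of Theorem \ref{Flat}}
We give $M$ the complex structure of its metric and identify cohomology classes with harmonic forms. Let $a$ be real and harmonic, and put $D_a:=\bar\partial+ia^{0,1}$. Since $a$ is closed, Stokes' theorem gives
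\begin{equation}\label{Halves}
\|(d+ia)u\|^2=2\|D_au\|^2=2\|(\partial+ia^{1,0})u\|^2\qquad(u\in C^\infty(M)).
\end{equation}
Hence $\Delta_a=2D_a^*D_a$. This extends to a polynomial family
\[
\Delta_b:=2\big(\bar\partial^*-i\,b^{1,0}\cdot\big)\big(\bar\partial+ib^{0,1}\big)\qquad(b\in H^1(M,\C)),
\]
where the dot is the complex bilinear contraction of $1$-forms. The operators $\Delta_b-\lambda$ are Fredholm of index $0$ from $H^2(M)$ to $L^2(M)$. The set of $b$ for which they are not invertible is therefore a complex analytic subset of $H^1(M,\C)$. If it is proper, then so is its intersection with $H^1(M,\R)$. It thus suffices to find \emph{one} complex $b$ for which $\Delta_b-\lambda$ is injective.

Fix a real $a$ with non-trivial holonomy and write $D:=D_a$. By \eqref{Halves}, $D$ is injective. Holomorphic $1$-forms with simple zeros form a non-empty open cone, so we can choose a real harmonic form $\xi$ with periods in $2\pi\Z$ such that $\xi^{1,0}$ has simple zeros $z_1,\dots,z_m$. Let $q:=\exp(i\int\xi):M\to\T$. For $n\in\mathbb N$ and $b:=a+n\xi^{1,0}$ we have
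\[
\Delta_b=2\,q^{-n}D^*q^nD.
\]
Suppose that $\Delta_bu=\lambda u$. With $w:=q^nDu$ this reads
\begin{equation}\label{System}
Du=q^{-n}w,\qquad 2D^*w=\lambda q^nu.
\end{equation}
Write $w=s+w'$, where $s$ lies in the finite-dimensional space $\ker D^*$ and $w'$ is orthogonal to it. Below, constants do not depend on $n$ or $u$. By ellipticity and \eqref{System},
\[
\|w'\|_{H^1}\leq C\|u\|_{L^2},\qquad\|u\|_{L^2}\leq C\|q^{-n}w\|_{H^{-1}}.
\]
Lemma \ref{Osc} in the appendix gives $\|q^{-n}w\|_{H^{-1}}\leq Cn^{-5/6}\|w\|_{H^1}$. For large $n$ we deduce that
\begin{equation}\label{Small}
\|w'\|_{H^1}+\|u\|_{L^2}\leq Cn^{-5/6}\|s\|.
\end{equation}
Since $\langle Du,s\rangle=0$, a second application of Lemma \ref{Osc} yields
\begin{equation}\label{Upper}
\Big|\int_Mq^{-n}|s|^2\Big|=\Big|\int_Mq^{-n}\langle w',s\rangle\Big|\leq Cn^{-5/3}\|s\|^2.
\end{equation}

On the other hand, the phase of $q$ is harmonic, so its critical points $z_j$ are non-degenerate of signature $0$. By stationary phase there are constants $c_j>0$ such that
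\begin{equation}\label{Lower}
\int_Mq^{-n}|s|^2=\frac1n\sum_{j=1}^mc_j\,q(z_j)^{-n}|s(z_j)|^2+O\big(n^{-2}\|s\|^2\big).
\end{equation}
We claim that $\sum_j|s(z_j)|^2\geq c\|s\|^2$ on $\ker D^*$ for some $c>0$. Locally $a=d\alpha$, and $D^*s=0$ means that $e^{i\alpha}s$ is anti-holomorphic. If $s$ vanishes at all $z_j$, then $f:=s/\xi^{0,1}$ is thus a smooth function with $(\partial+ia^{1,0})f=0$. By \eqref{Halves} it is parallel, hence zero. This proves the claim.

By Dirichlet's theorem there are arbitrarily large $n$ with $\operatorname{Re}q(z_j)^n\geq1/2$ for all $j$. For such $n$ the real part of \eqref{Lower} is at least $c'n^{-1}\|s\|^2$ with $c'>0$. Comparing with \eqref{Upper} we get $s=0$, and then $u=0$ by \eqref{Small}. This finishes the proof.\qed

\subsection{Covers which avoid given eigenvalues}
Given a primitive class $h\in H^1(M,\Z)$ and a prime $p$, we denote by $M(h,p)$ the cyclic cover of degree $p$ defined by $h$ modulo $p$. The pullback of $\Delta_a$ to this cover is equivalent to $\bigoplus_{j=0}^{p-1}\Delta_{a+2\pi jh/p}$. Its new eigenvalues are those of the summands with $j\neq0$.

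\begin{proposition}[Choice of covers]\label{Covers}
Consider finitely many pairs $(a,\lambda)\in H^1(M,\R)\times\R$ and finitely many proper subspaces of $H^1(M,\R)$. There is a primitive class $h$ outside these subspaces such that, for all large primes $p$ and each of the pairs, $\lambda$ is not a new eigenvalue of $\Delta_a$ on $M(h,p)$.
\end{proposition}

\begin{proof}
Consider the classes $b$ outside the subspaces which satisfy $\lambda\notin\spec\Delta_{a+b}$ for all the pairs. By Theorem \ref{Flat} they form a dense open set. This set contains a real multiple of a primitive integral class $h$. By the analytic Fredholm theorem, the set of $\theta\in\R/2\pi\Z$ with $\lambda\in\spec\Delta_{a+\theta h}$ is then finite for each pair. For large $p$ it contains no element of order $p$.
\end{proof}

\begin{corollary}[Large systole]\label{Systole}
Let $M$ be hyperbolic and let $\Sigma\subset\R$ be finite. Then $M$ has finite covers of arbitrarily large systole without new eigenvalues in $\Sigma$.
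\end{corollary}

\begin{proof}
The shortest closed geodesics of $M$ are simple and finite in number. By Proposition \ref{Covers} we can choose $h$ which is non-zero on each non-separating one, and non-zero on the homology of both sides of each separating one. Let $p$ be large. In $M(h,p)$ the non-separating ones have no closed lifts of the same length. The separating ones lift to non-separating curves, because both of their sides have connected preimage. After a second step of this kind the systole has increased. It takes values in the discrete length spectrum of $M$, so it tends to infinity under iteration.
\end{proof}

\begin{remark}[Curves in cyclic covers]\label{Curves}
A primitive class $h$ is dual to a non-separating simple closed curve, whose complement contains a one-holed torus. We may thus fix simple closed geodesics $\delta,\beta$ on $M$ which cross exactly once and satisfy $h(\delta)=h(\beta)=0$. In $M(h,p)$ they have closed lifts $\delta_1,\dots,\delta_p$ and $\beta_1,\dots,\beta_p$, whose lengths do not depend on $p$. We number them so that $\delta_1$ crosses $\beta_1$ once and misses all other $\beta_j$.
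\end{remark}

\section{Joinings with cut-and-project systems}\label{SecJoin}

\subsection{Reduction to basic systems}
Every cut-and-project system is ergodic. By the Howe--Moore theorem every ergodic probability preserving action of $G$ is mixing, so products of such actions are ergodic. We call a cut-and-project system $(G\times S)/\Gamma$ \emph{basic} if $S$ is a connected centre-free semisimple Lie group without compact factors, possibly trivial, and $\Gamma$ is irreducible.

\begin{lemma}[Basic factors]\label{Basic}
Every cut-and-project system $Y$ has a basic factor $Y'$ with the following property. A joining of an ergodic system with $Y$ is the product measure as soon as the induced joining with $Y'$ is. If $Y'=G/\Theta$, then $Y=(G\times B)/\Theta$, where $\Theta$ acts by translations on a compact group $B$.
\end{lemma}

\begin{proof}
Let $Y=(G\times H)/\Gamma$. By the Gleason--Yamabe theorem, $H$ has an open subgroup which is an extension of a connected Lie group by a compact group. Since $\Gamma$ projects densely to $H$, replacing $H$ by this subgroup does not change $Y$. Let $A$ be the amenable radical of $H$ and $S:=H/A$.

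The image of a lattice of a connected Lie group in the quotient by the amenable radical is a lattice. This follows from Auslander's theorem, in the form of \cite[Sec.~9]{BG}, and Borel density. Hence the image $\Gamma'$ of $\Gamma$ in $G\times S$ is a lattice. It is irreducible, since its projection to $S$ is dense. Put $Y':=(G\times S)/\Gamma'$.

The group $A$ acts on $Y$, commutes with $G$, and is transitive on the fibres of $Y\to Y'$. Let $J$ be a joining of an ergodic system with $Y$ which is the product over $Y'$. Average the translates of $J$ against a continuous probability density on $A$. The result is $G$-invariant and absolutely continuous with respect to the product measure, hence equal to it by ergodicity. Letting the density concentrate at the identity, we see that $J$ is the product.

If $S$ is trivial, then $\Gamma$ has discrete projection $\Theta$ to $G$, so $\Gamma\cap H$ is a lattice in $H$. It is normalized by a dense subgroup, hence normal. The quotient $B:=H/(\Gamma\cap H)$ has finite Haar measure and is thus compact.
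\end{proof}

We use Ratner's theorem \cite{Ratner} in the following form. If $G$ acts on a finite volume quotient of a Lie group through an embedding into that group, then every ergodic invariant probability measure is the invariant measure on a closed orbit of a connected closed subgroup containing $G$.

\begin{lemma}[Joinings of basic systems]\label{Joinings}
Let $\Gamma_0<G$ be a lattice and let $J$ be an ergodic joining of $G/\Gamma_0$ with a basic system $(G\times S)/\Gamma$. If $J$ is not the product, then $S$ is trivial and $J$ is supported on a single $G$-orbit. In this case $\Gamma$ is commensurable to a conjugate of $\Gamma_0$.
\end{lemma}

\begin{proof}
Let $L<G\times(G\times S)$ be the subgroup provided by Ratner's theorem. As both marginals of $J$ are Haar measures, $L$ surjects onto $G$ and onto $G\times S$. Its intersection with the first factor is thus normal in $G$. This intersection is trivial, since otherwise $J$ would be the product. So $L$ is the graph of a homomorphism $G\times S\to G$ which is the identity on $G$, and which therefore kills $S$.

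The stabilizer in $L$ of a point of the closed orbit is a lattice. Hence a finite index subgroup of $\Gamma$ projects into a conjugate of $\Gamma_0$. Since $\Gamma$ is irreducible, $S$ must be trivial, and the lemma follows.
\end{proof}

\subsection{Compact test families}
For a lattice $\Theta<G$ we denote by $\td(\Theta)$ the transcendence degree of the field $\Q(\tr^2\gamma\mid\gamma\in\Theta)$. It is a commensurability invariant, since $\tr^2\gamma$ is algebraic over $\Q(\tr^2\gamma^n)$. If $\Theta$ has $m$ generators, then $\td(\Theta)\leq3m$.

\begin{proposition}[Test families]\label{Test}
For $j\in\mathbb N$ there are compact metrizable $G$-spaces $Z_j$, compact sets $\cK_j$ of invariant probability measures on $Z_j$, and integers $d_j$, such that
\begin{enumerate}[(i)]
\item every basic system is isomorphic to $(Z_j,\kappa)$ for some $j$ and some $\kappa\in\cK_j$;
\item if $M$ is a crystal with $\td(\Gamma_M)>d_j$, then $\nu_M$ is disjoint from every $\kappa\in\cK_j$.
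\end{enumerate}
\end{proposition}

\begin{proof}
If $S$ is non-trivial, then $\Gamma$ is arithmetic by Margulis' theorem \cite{Margulis}. So there are only countably many such basic systems up to isomorphism. For each of them take its one-point compactification, the set consisting of its Haar measure, and $d_j=0$.

For a lattice $\Theta<G$ let $\kappa_\Theta$ be the law of the Haar random coset $g\Theta$ in the Chabauty--Fell space of closed subsets of $G$. This system is isomorphic to $G/\Theta$. There are countably many signatures, and the lattices of a given signature are parametrized up to conjugacy by a finite-dimensional Teichm\"uller space. Over this space $\Theta$ can be chosen to vary continuously, together with a fundamental polygon of constant area. Then $\kappa_\Theta$ varies continuously. We exhaust each Teichm\"uller space by countably many compact sets, take their images as the sets $\cK_j$, and let $d_j$ be three times the number of generators.

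In both cases (ii) follows from Lemma \ref{Joinings}, because $\nu_M$ is a factor of $G/\Gamma_M$.
\end{proof}

\section{Construction of the Delone sets}\label{SecMain}

\subsection{Twisting along a sparse geodesic}
In this subsection $M$ is a crystal on which finitely many functions $F_M$ are resolved, each with its own parameters $(N,T,\eps)$. We fix a neighbourhood $\cN$ of $\Omega_M$ in $\mathfrak X$ and numbers $\rho,\eps_0>0$. A crystal $M'$ is called a \emph{small modification} of $M$ if
\begin{itemize}
\item the functions $F_{M'}$ are resolved with the same parameters;
\item $\Omega_{M'}$ lies in the interior of $\cN$;
\item the total variation of $\eta_{M'}-\eta_M$ on $[0,\rho]$ is less than $\eps_0$.
\end{itemize}

\begin{lemma}[Gaining a transcendental]\label{Twist}
There is a small modification $M'$ with $\td(\Gamma_{M'})>\td(\Gamma_M)$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{Covers} with $a=0$ and with $\lambda$ ranging over the eigenvalues of the resolving blocks. This gives a class $h$. Choose curves as in Remark \ref{Curves}, and let $M_t$ be obtained from $M(h,p)$ by the Fenchel--Nielsen twist of length $t$ along $\delta_1$. This is a deformation which changes the metric only in a collar of $\delta_1$ of width at most $1$.

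In \eqref{EtaM}, the contribution of a point $x$ to the interval $[0,\rho]$ is unchanged unless $x$ lies within distance $\rho+1$ of $\delta_1$. The number of such points and their contributions are bounded independently of $p$, whereas the area is $p\cdot\area(M)$. Hence the total variation in question is $O(1/p)$, uniformly in small $t$. We fix a sufficiently large $p$. By Lemma \ref{Persist}, $M_t$ is then a small modification for all small $t$.

Conjugate $\Gamma:=\Gamma_{M(h,p)}$ so that the imaginary axis covers $\delta_1$, and let $E$ be the countable field generated by its matrix entries. The group $\Gamma$ is an HNN extension of the fundamental group of the complement of $\delta_1$, with stable letter $\beta_1$. The twist fixes the former and multiplies the latter by $\operatorname{diag}(s,s^{-1})$, where $s=e^{t/2}$. Choose a small $t$ such that $s$ is transcendental over $E$.

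The $\Q$-algebra $\mathcal A_t$ generated by the squared traces of $\Gamma_{M_t}$ lies in $E[s,s^{-1}]$, and the substitution $s\mapsto1$ maps it onto $\mathcal A_0$. The trace of $\beta_1$ has the form $\pm(xs+ys^{-1})$ with $x+y\neq0$, whereas the trace of $\beta_2$ is constant. The two curves have the same length at $s=1$. Hence $\tr^2\beta_1-\tr^2\beta_2$ is a non-zero element of the kernel of $\mathcal A_t\to\mathcal A_0$. Together with lifts of a transcendence basis of $\mathcal A_0$ it forms an algebraically independent set. Thus $\td(\Gamma_{M_t})>\td(\Gamma)=\td(\Gamma_M)$.
\end{proof}

\begin{proposition}[Inductive step]\label{Step}
For all $d,\ell>0$ there is a small modification $M'$ such that $\td(\Gamma_{M'})>d$, the systole of $M'$ exceeds $\ell$, and the stabilizer of $\Lambda_{M'}$ in $G$ equals $\Gamma_{M'}$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{Twist} finitely many times, dividing the tolerance $\eps_0$ among the steps, until the transcendence degree exceeds $d$. Then use Corollary \ref{Systole} to pass to a cover $M'$ of very large systole, and hence of very large area, without losing any resolution. Finally move one point of the finite subset of $M'$ slightly. By \eqref{EtaM} this changes the auto-correlation on $[0,\rho]$ by $O(1/\area(M'))$, so we still have a small modification.

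Put $\Gamma:=\Gamma_{M'}$ and let $x$ be a lift of the moved point. We choose $x$ so that its distances to the unmoved points of $\Lambda_{M'}$ are pairwise distinct, and differ from all distances between two unmoved points or between two points of $\Gamma x$. This excludes only countably many proper analytic subsets.

Let $g$ stabilize $\Lambda_{M'}$ and let $y$ be an unmoved point. By the choice of $x$ there is $\gamma\in\Gamma$ with $g\{x,y\}=\gamma\{x,y\}$. Hence either $g=\gamma$ or $gx\in\Gamma y$. The second alternative cannot hold for two unmoved points in different $\Gamma$-orbits, so $g\in\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}
A periodic Delone set is invariant under a torsion-free uniform lattice. For suitable $r$ and $R$ it is thus given by a crystal $M_0$. Let $\cN_0$ be any closed neighbourhood of $\Omega_{M_0}$. Fix a dense sequence $(F^{(k)})$ in the space of $K$-invariant continuous functions on $\cD$, and compact sets $C_n$ which increase to $G\setminus\{e\}$.

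Let $\mathcal U_n$ be the set of all $\Omega\in\mathfrak X$ such that
\begin{enumerate}[(a)]
\item any two invariant probability measures on $\Omega$ are at distance less than $1/n$;
\item for all $\Lambda,\Lambda'\in\Omega$, some translate of $\Lambda$ is at distance less than $1/n$ from $\Lambda'$;
\item no point of $\Omega$ is fixed by an element of $C_n$;
\item for $j\leq n$, every joining of an invariant probability measure $\mu$ on $\Omega$ with some $\kappa\in\cK_j$ is at distance less than $1/n$ from $\mu\otimes\kappa$.
\end{enumerate}
The failure of each condition is witnessed by points, group elements or measures which range over compact spaces, and limits of witnesses are witnesses. Hence $\mathcal U_n$ is open.

The hull of any crystal satisfies (a) and (b). It satisfies (c) if the stabilizer of $\Lambda_M$ is $\Gamma_M$ and the systole exceeds $\max_{g\in C_n}\dist(o,go)$. By Proposition \ref{Test} it satisfies (d) if $\td(\Gamma_M)>\max_{j\leq n}d_j$.

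Using Proposition \ref{Step} we can therefore choose inductively crystals $M_n$, closed neighbourhoods $\cN_n$ of $\Omega_{M_n}$, and numbers $N_n,T_n$ such that
\begin{enumerate}[(1)]
\item $\cN_n\subset\cN_{n-1}\cap\mathcal U_n$, and $\cN_n$ has diameter less than $1/n$;
\item $F^{(k)}_{M_n}$ is $(N_k,T_k,1/k)$-resolved for all $k\leq n$;
\item the total variation of $\eta_{M_n}-\eta_{M_{n-1}}$ on $[0,n]$ is less than $2^{-n}$.
\end{enumerate}
Here $N_n$ and $T_n$ are chosen after $M_n$. Let $\Omega$ be the unique element of $\bigcap\cN_n$. It belongs to $\cN_0$ and to every $\mathcal U_n$.

By (a), (b) and (c), the action on $\Omega$ is uniquely ergodic, minimal and free. In particular $\Omega$ is the hull of each of its elements. Every limit point of the measures $\nu_{M_n}$ is an invariant measure on $\Omega$, so they converge to its unique invariant measure $\nu$. This proves (i).

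By (2), Remark \ref{Spectral} and Lemma \ref{Limit}, the function $F^{(k)}\in L^2(\nu)$ lies within $1/k$ of the pure point subspace of the Casimir operator. Every tail of the sequence $(F^{(k)})$ is dense in $L^2(\nu)^K$. So all $K$-fixed vectors have pure point spectral measure, and (ii) follows from Remark \ref{Spectral}.

By Remark \ref{Diffraction}, $\widehat\eta$ is then pure point. By (3), the atomic measures $\eta_{M_n}$ converge in total variation on bounded intervals. Their limit is atomic and equals their vague limit $\eta$. This proves (iii).

Finally, (d) shows that $\nu$ is disjoint from every element of every $\cK_j$, hence from every basic system. Now (iv) follows from Lemma \ref{Basic}.\qed

\subsection{Proof of Corollary \ref{FLC}}
Since $\eta$ is pure point, there are finite sets $D_m\subset(m-1,m]$ with $\eta((m-1,m]\setminus D_m)<2^{-m}\eps$ for all $m\geq1$. Delete every $x\in\Lambda$ whose distance to some other point of $\Lambda$ does not lie in $\bigcup D_m$. The deleted points have intensity less than $\eps$.

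The distances between the remaining points lie in a fixed locally finite set. A finite subset of $\bH^2$ is determined up to isometry by its distances, so the remaining set has finite local complexity. It is a factor of $(\Omega,\nu)$, and both complete reducibility and disjointness pass to factors.\qed

\section{Subsets of periodic sets}\label{SecMeyer}

To prove Theorem \ref{Meyer} we keep the hyperbolic structure fixed and replace the twists by magnetic fluxes.

\subsection{A circle extension of a profinite action}
Starting from $M_0:=\Gamma_0\backslash\bH^2$ and $a_0:=0$, we will choose covers $M_n=M_{n-1}(h_n,p_n)$ with groups $\Gamma_n$, and closed real forms
\[
a_n=a_{n-1}+t_nb_n\quad\text{on }M_n.
\]
Here pullbacks are suppressed, and $b_n$ is Poincar\'e dual to the curve $\delta_1$ of Remark \ref{Curves}. Thus $b_n$ has period $\pm1$ on $\beta_1$ and period $0$ on the other $\beta_j$. We take $t_n$ to be an irrational multiple of $\pi$, so small that the $C^n$-norm of $t_nb_n$ is less than $2^{-n}$.

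Let $V_n:=\Gamma_0/\Gamma_n$ and $P:=\varprojlim V_n$, with the invariant probability measure. The forms $a_n$ converge to a leafwise closed form $a$ on $\mathbf M:=\varprojlim M_n$. Parallel transport for $a_n$ between the lifts of a base point of $M_0$ defines a cocycle $c_n:\Gamma_0\times V_n\to\T$. For each $\gamma$ the functions $c_n(\gamma,\cdot)$ converge uniformly on $P$, and the limit is a cocycle $c$. We let $\Gamma_0$ act on $Z:=P\times\T$ by
\[
\gamma(v,z):=(\gamma v,c(\gamma,v)z).
\]
Then $L^2(Z)=\bigoplus_{k\in\Z}L^2(P)z^k$. We denote the representation of $\Gamma_0$ on the $k$-th summand by $\rho_k$. The $K$-fixed vectors in the $G$-representation induced from $\rho_k$ form the space $L^2(\mathbf M)$. With the appropriate sign convention for $c$, the Casimir operator acts on it as $\Delta_{ka}$.

\begin{proposition}\label{Flux}
The choices can be made so that
\begin{enumerate}[(i)]
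\item each $\Delta_{ka}$ has pure point spectrum on $L^2(\mathbf M)$;
\item there are $\gamma_n\in\Gamma_0$ such that $\rho_k(\gamma_n)\to0$ weakly for every $k\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Fix an orthonormal basis of $L^2(M_j)$ as soon as $M_j$ is constructed. At stage $n$, consider the first $n$ basis vectors of $L^2(M_j)$ for each $j\leq n$. For $|k|\leq n$ these are resolved for $\Delta_{ka_n}$ on $M_n$ with $\eps=1/n$ and suitable $N$ and $T$. By Proposition \ref{Covers} and Lemma \ref{Persist}, all these resolutions persist at all later stages. For this it suffices to choose each later $h_m$ suitably, then $p_m$ large, and then $t_m$ small.

On $L^2(\mathbf M)$ the operators $\Delta_{ka_n}$ converge to $\Delta_{ka}$ in the norm resolvent sense, since $a_n\to a$ uniformly. By Lemma \ref{Limit}, every basis vector has pure point spectral measure for $\Delta_{ka}$.

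(ii) Let $\Theta_n$ be the normal core of $\Gamma_n$ in $\Gamma_0$. For $v\in V_n$ the map $c_n(\cdot,v)$ is a character of $\Theta_n$. Fix $u\in V_{n-1}$ and let $v$ run through the $p_n$ points above $u$. Up to a common automorphism of $\Theta_n$, the resulting characters are the holonomies of the deck translates of $a_n$. The difference of any two of these translates has period $\pm t_n$ on some $\beta_j$. As $t_n/\pi$ is irrational, the characters $c_n(\cdot,v)^k$ are pairwise distinct for every $k\neq0$. Consequently
\[
m_{u,k}(\gamma):=\frac1{p_n}\sum_{v\mapsto u}c_n(\gamma,v)^k
\]
has mean square $1/p_n$ over the abelianization of $\Theta_n$. If $p_n>2n^3|V_{n-1}|$, then there is thus some $\gamma_n\in\Theta_n$ with $|m_{u,k}(\gamma_n)|<1/n$ for all $u$ and all $1\leq|k|\leq n$.

If $c$ were equal to $c_n$, then the compression of $\rho_k(\gamma_n)$ to $L^2(V_{n-1})$ would be multiplication by the function $u\mapsto m_{u,-k}(\gamma_n)$, which has norm less than $1/n$. If the later $t_m$ are small enough, then the actual compression has norm less than $2/n$. Since $\bigcup L^2(V_n)$ is dense in $L^2(P)$, (ii) follows.
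\end{proof}

\subsection{Proof of Theorem \ref{Meyer}}
By Proposition \ref{Flux}(ii), the representations $\rho_k$ with $k\neq0$ have no non-zero finite-dimensional subrepresentations. As $P$ is ergodic, so is $Z$. By Proposition \ref{Flux}(i) and Remark \ref{Spectral}, the induced $G$-space $(G\times Z)/\Gamma_0$ has completely reducible $L^2$-space.

Let $w$ be the characteristic function of $\{(v,z)\in Z\mid\operatorname{Im}z>0\}$. Choose a point $x_*$ and the vertex set $Q$ of a scalene triangle, whose sides are much shorter than all other distances in $\Gamma_0(Q\cup\{x_*\})$. Define
\[
\Lambda(g,\zeta):=g\big(\Gamma_0Q\cup\{\gamma x_*\mid\gamma\in\Gamma_0,\ w(\gamma^{-1}\zeta)=1\}\big)\qquad(g\in G,\ \zeta\in Z).
\]
This is an equivariant map from $(G\times Z)/\Gamma_0$ to Delone sets, so the law of $\Lambda$ is ergodic and has completely reducible $L^2$-space. The small triangles determine the coset $g\Gamma_0$. Hence this law is induced from the factor $Z_w$ of $Z$ which is generated by $w$.

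Assume that it is a factor of a cut-and-project system $Y$. Then $Y$ factors onto $G/\Gamma_0$. So $Y$ is induced from its fibre $Y_0$ over the base point, and $Z_w$ is a $\Gamma_0$-factor of $Y_0$.

The joining of $G/\Gamma_0$ and $Y$ given by the factor map is ergodic and is not the product. By Lemmas \ref{Basic} and \ref{Joinings} we have $Y=(G\times B)/\Theta$ with $B$ compact. After conjugating $\Theta$, the maps from $Y$ to $G/\Theta$ and to $G/\Gamma_0$ combine into a map onto $G/\Theta'$, where $\Theta':=\Theta\cap\Gamma_0$ has finite index in both lattices. The fibre of this map over the base point is a $\Theta'$-invariant subset $B'\subset B$ of positive measure.

By the Peter--Weyl theorem, $L^2(B')$ is a sum of finite-dimensional representations of $\Theta'$. Hence $L^2(Y_0)=\operatorname{Ind}_{\Theta'}^{\Gamma_0}L^2(B')$ is a sum of finite-dimensional representations of $\Gamma_0$, and so is $L^2(Z_w)$. But $w$ has a non-zero component in $\rho_1$, which has no finite-dimensional subrepresentations. This contradiction finishes the proof.\qed

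\appendix

\section{An estimate concerning oscillatory integrals}\label{App}

We keep the notation of the proof of Theorem \ref{Flat}.

\begin{lemma}\label{Osc}
For all $n\geq1$ and all $(0,1)$-forms $v,w$ of class $H^1$ we have
\[
\Big|\int_Mq^{-n}\langle w,v\rangle\Big|\leq Cn^{-5/6}\|w\|_{H^1}\|v\|_{H^1}.
\]
\end{lemma}

\begin{proof}
Put $\Phi:=\langle w,v\rangle$. By the Sobolev and H\"older inequalities,
\[
\|\Phi\|_{L^6}+\|\nabla\Phi\|_{L^{3/2}}\leq C\|w\|_{H^1}\|v\|_{H^1}.
\]
Let $\varrho$ be the distance to the zero set of $\xi$. Since the zeros are simple, $|\xi|$ is comparable to $\varrho$. Let $\tau:=n^{-1/2}$, and choose a smooth function $0\leq\chi\leq1$ which vanishes for $\varrho\leq\tau$, equals $1$ for $\varrho\geq2\tau$, and satisfies $|\nabla\chi|\leq C/\tau$. By H\"older's inequality,
\[
\Big|\int_Mq^{-n}(1-\chi)\Phi\Big|\leq C\tau^{5/3}\|\Phi\|_{L^6}.
\]
The vector field $V:=\chi\,\xi^\sharp/|\xi|^2$ satisfies $Vq^{-n}=-in\chi q^{-n}$. It is supported in $\{\varrho\geq\tau\}$, where $|V|\leq C/\varrho$ and $|\operatorname{div}V|\leq C/\varrho^2$. Hence $\|V\|_{L^3}$ and $\|\operatorname{div}V\|_{L^{6/5}}$ are at most $C\tau^{-1/3}$. Integration by parts gives
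\[
\Big|\int_Mq^{-n}\chi\Phi\Big|\leq\frac1n\int_M|\operatorname{div}(\Phi V)|\leq\frac{C\tau^{-1/3}}{n}\big(\|\nabla\Phi\|_{L^{3/2}}+\|\Phi\|_{L^6}\big).
\]
Since $\tau^{5/3}=n^{-1}\tau^{-1/3}=n^{-5/6}$, the lemma follows.
\end{proof}

\end{document}
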